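\documentclass[12pt]{article}
\usepackage{a4wide}
\newcommand{\mb}{\overline{m}}

\begin{document}

\title{Determination of $\alpha_s$ from the $\Upsilon$ resonances\\
and measurements of $R_b(s)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the strong coupling from the cross section for bottom quark
production in $e^+e^-$ annihilation. The fourth, seventh and tenth moments
are combined such that the overall factor of the quark mass cancels, and the
normalization of the unmeasured continuum cancels almost completely. The
Coulomb terms which spoil the expansion of the individual moments are small
in this combination, so it can be compared with the four-loop prediction
without resummation. We obtain $\alpha_s^{(5)}(M_Z)=0.1198\pm0.0015$. The
uncertainty is three times smaller than that of the previous four-loop
analysis of bottom production. It is also below the $\pm0.0019$ obtained from
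charm production, the best heavy quark result from $R(s)$ so far.
\end{abstract}

\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}

The strong coupling enters every prediction of perturbative QCD (pQCD), and
its value should be established from as many independent measurements as
possible. The ratio $R(s)=\sigma(e^+e^-\to\mbox{hadrons})/\sigma_{\rm pt}$,
with $\sigma_{\rm pt}=4\pi\alpha^2/(3s)$, is well suited for this purpose,
since it is inclusive and known to high orders. In the continuum, however,
the QCD correction is not much larger than the normalization error of the
data. From the region between 2 and 10.52~GeV K\"uhn and Steinhauser found
$\alpha_s(M_Z)=0.124^{+0.011}_{-0.014}$~\cite{KS}, and additional CLEO data
led to $0.119^{+0.009}_{-0.011}$~\cite{KST}. The more recent KEDR and BESIII
measurements are analyzed in~\cite{KT}.

Integrals over $R(s)$ are more sensitive. Finite energy sum rules for the
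light quarks give $0.1158(22)$~\cite{FESR}.\footnote{Errors close to $0.001$
have been quoted from light quark data when duality violations are
neglected~\cite{Nar}. We compare with~\cite{FESR}, where they are taken into
account.}
For heavy quarks Boito and Mateu have used ratios of roots of two low
moments, which are known to four loops. Their results read $0.1168(19)$ for
charm~\cite{BMc} and $0.1186(48)$ for bottom~\cite{BMb}. Although the
coupling is smaller at the bottom mass, the second result is the weaker one,
because the low moments depend strongly on the region above 11.2~GeV, where
$R_b(s)$ has not been scanned. High moments avoid this problem and were used
early on by Voloshin~\cite{Vol}. His small error was not confirmed by later
studies of higher orders, which arrived at uncertainties of $0.006$ to
$0.008$~\cite{JP,KPP}. Since then the high moments have been used mainly for
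the quark mass, either with Coulomb resummation~\cite{BMPR} or at fixed
order~\cite{EMS}.

In this paper we show that moments up to $n=10$ lead to a competitive value
of $\alpha_s$. We expand their logarithm, in which the Coulomb enhancement
almost disappears, and we combine three of them to remove both the quark mass
and the level of the continuum. Several ingredients are taken from earlier
work. The mass independent ratios and the treatment of the renormalization
scales follow~\cite{BMc,BMb}. Products of more than two moments were proposed
in~\cite{BMR} to suppress renormalons, and weights which suppress the
continuum were used for the quark mass in~\cite{Bod}. The good convergence of
logarithmic derivatives of moments was noticed in potential models
in~\cite{BB}. What is new is the observable, its four-loop analysis and the
resulting value of $\alpha_s$. The quark masses are not redetermined.

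Let us fix the notation. The moments of the bottom contribution to $R(s)$ and
their prediction in pQCD are
\begin{eqnarray}
  {\cal M}_n &=& \int\frac{{\rm d}s}{s^{n+1}}\,R_b(s)\,,
  \qquad
  {\cal M}_n^{\rm th} \;=\; \frac{1}{4}\,\frac{\bar{C}_n}{(2\mb)^{2n}}\,,
  \qquad
  \bar{C}_n \;=\; \sum_{k\ge0}\bar{C}_n^{(k)}\,\bar{a}^k\,,
  \label{eq:mom}
\end{eqnarray}
where $\mb=m_b(m_b)$ is the $\overline{\rm MS}$ mass,
$a(\mu)=\alpha_s^{(5)}(\mu)/\pi$ and $\bar{a}=a(\mb)$. As usual the singlet
diagrams are omitted. We use
\begin{eqnarray}
  \mb &=& 4.18(2)~\mbox{GeV}\,,
  \qquad m_c/\mb \;=\; 0.305\,,
  \qquad M_b \;=\; 4.75~\mbox{GeV}\,,
  \nonumber\\
  \left\langle\frac{\alpha_s}{\pi}G^2\right\rangle
  &=& 0.006(12)~\mbox{GeV}^4\,.
  \label{eq:input}
\end{eqnarray}
The range for $\mb$ is generous compared to~\cite{EMS,PDG}, and the
condensate is taken from~\cite{KSS}. The pole mass $M_b$ is needed
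numerically only for the condensate term. The five-loop renormalization group
equation~\cite{beta} is used in the integrated form
\begin{eqnarray}
  F(a(M_Z)) &=& F(a(\mu)) + \beta_0\ln\frac{M_Z^2}{\mu^2}\,,
  \nonumber\\
  F(a) &=& \frac{1}{a} + b_1\ln a - 0.115\,a + 4.06\,a^2 - 4.9\,a^3\,,
  \label{eq:run}
\end{eqnarray}
with $\beta_0=23/12$, $b_1=29/23$ and $M_Z=91.1876$~GeV.

The sum rule is set up in Section~\ref{sec:sr}. Section~\ref{sec:thr} deals
with the Coulomb terms and with the corrections from the charm quark mass,
the gluon condensate and QED. The data are discussed in
Section~\ref{sec:exp}, and $\alpha_s$ is extracted in Section~\ref{sec:as}.
We conclude in Section~\ref{sec:con}.

\section{\label{sec:sr}A mass independent sum rule}

To each moment we assign the mass which would follow from it in Born
approximation,
\begin{eqnarray}
  \tilde{m}_n &=& \frac{1}{2}
  \left(\frac{\bar{C}_n^{(0)}}{4{\cal M}_n}\right)^{1/(2n)}\,,
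  \qquad
  \bar{C}_n^{(0)} \;=\; \frac{2^{n+2}(n+1)(n-1)!}{(2n+3)!!}\,.
\end{eqnarray}
Eq.~(\ref{eq:mom}) then implies
\begin{eqnarray}
  \ln\frac{\mb}{\tilde{m}_n} &=& \ell_n
  \;\equiv\; \frac{1}{2n}\ln\frac{\bar{C}_n}{\bar{C}_n^{(0)}}
  \;=\; \sum_{k\ge1}\ell_n^{(k)}\,\bar{a}^k\,.
\end{eqnarray}
In terms of $r_k=\bar{C}_n^{(k)}/\bar{C}_n^{(0)}$ the coefficients are
\begin{eqnarray}
  \ell_n^{(1)} \;=\; \frac{r_1}{2n}\,,\qquad
  \ell_n^{(2)} \;=\; \frac{r_2-r_1^2/2}{2n}\,,\qquad
  \ell_n^{(3)} \;=\; \frac{r_3-r_1r_2+r_1^3/3}{2n}\,.
  \label{eq:ell}
\end{eqnarray}
For any sequence $f_n$ we introduce
\begin{eqnarray}
  \Delta[f_n] &=& f_7-\frac{2}{15}\,f_4-\frac{13}{15}\,f_{10}\,.
  \label{eq:Delta}
\end{eqnarray}
The weights add up to zero, so that $\ln\mb$ drops out of the sum rule
\begin{eqnarray}
  D &\equiv& -\Delta[\ln\tilde{m}_n] \;=\; \Delta[\ell_n]\,.
  \label{eq:D}
\end{eqnarray}
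The value $2/15$ is dictated by the continuum, as explained in
Section~\ref{sec:exp}.

\begin{table}[t]
\begin{center}
\begin{tabular}{l|rrr|r}
 & $n=4$ & $n=7$ & $n=10$ & $\Delta$ \\
\hline
$\bar{C}_n^{(0)}$ & $0.184704$ & $0.085582$ & $0.051702$ & \\
$\bar{C}_n^{(1)}$ & $0.2031$ & $-0.2033$ & $-0.3470$ & \\
$\bar{C}_n^{(2)}$ & $1.2204$ & $0.3359$ & $0.6979$ & \\
$\bar{C}_n^{(3)}$ & $-1.386$ & $-1.85(10)$ & $-1.37(22)$ & \\
\hline
$\ell_n^{(1)}$ & $0.13745$ & $-0.16968$ & $-0.33558$ & $0.10283$ \\
$\ell_n^{(2)}$ & $0.7503$ & $0.0788$ & $-0.4512$ & $0.3698$ \\
$\ell_n^{(3)}$ & $-1.791$ & $-1.197(83)$ & $-1.83(21)$ & $0.63(20)$ \\
\end{tabular}
\caption{\label{tab:th}Coefficients of the moments and of their logarithms
for four massless quarks and $\mu=\mb$. The last column is the combination
defined in Eq.~(\ref{eq:Delta}).}
\end{center}
\end{table}

The theoretical input is collected in Tab.~\ref{tab:th}. Through three loops
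the coefficients are exact~\cite{CKS,three}; we take the numbers
from~\cite{KS,EMS}. At four loops the result for $n=4$ is exact~\cite{MM},
and those for $n=7$ and $10$ come from the Pad\'e reconstruction
of~\cite{Kiyo}. This reconstruction predicted the fourth moment well within
its error~\cite{MM}. We treat the two remaining errors as uncorrelated, which
is conservative, since a common drift would partly cancel in $\Delta$. The
perturbative prediction is
\begin{eqnarray}
  D^{\rm pert} &=& 0.10283\left(\bar{a}+c_2\,\bar{a}^2+c_3\,\bar{a}^3
  +c_4\,\bar{a}^4+\ldots\right)\,,
  \nonumber\\
  c_2 &=& 3.596\,,\qquad c_3 \;=\; 6.1\pm2.0\,,
  \label{eq:Dpert}
\end{eqnarray}
where $c_4$ is unknown. For $\bar{a}\approx0.073$ the second and third terms
amount to 26\% and 3\% of the first.

The quark mass is only present in the argument of the coupling. To study the
scale dependence we express the series through $a=a(\mu_\alpha)$ and
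$m=m_b(\mu_m)$. With
$\ln(\mu_\alpha^2/\mb^2)=\ln(\mu_\alpha^2/m^2)-2a\ln(\mu_m^2/m^2)+{\cal O}(a^2)$
the coefficients become
\begin{eqnarray}
  c_2^\prime &=& c_2+y\,,\qquad
  c_3^\prime \;=\; c_3+(2c_2+b_1)\,y+y^2-2\beta_0\ln\frac{\mu_m^2}{m^2}\,,
  \label{eq:scales}
\end{eqnarray}
where $y=\beta_0\ln(\mu_\alpha^2/m^2)$.

\section{\label{sec:thr}The threshold region}

The moments contain powers of $x=C_F\alpha_s\sqrt{\pi n}$, with $C_F=4/3$,
and $x$ is close to two for $n=10$. Before using Eq.~(\ref{eq:Dpert}) we
therefore have to examine these terms beyond four loops.

In terms of the on-shell coefficients $C_n$ one has
$\ell_n=\ln(\mb/M_b)+\ln(C_n/C_n^{(0)})/(2n)$. The first term, and with it
the pole mass renormalon, drops out of $D$. For large $n$ at fixed $x$ the
ratio $C_n/C_n^{(0)}$ is given through next-to-leading order
by~\cite{Vol,KPP}
\begin{eqnarray}
  \left(1-4C_F\,a\right)\rho\,,\qquad
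  \rho \;=\; \frac{\langle0|e^{-T(p^2/M_b+V)}|0\rangle}
                  {\langle0|e^{-Tp^2/M_b}|0\rangle}\,,\qquad
  T \;=\; \frac{n}{M_b}\,.
  \label{eq:rho}
\end{eqnarray}
Here $|0\rangle$ denotes zero separation, the denominator equals
$(M_b/4\pi T)^{3/2}$, and for $n_l$ light quarks
\begin{eqnarray}
  V(r) &=& -\frac{g}{r}\left[1+a\left(\frac{31}{12}-\frac{5n_l}{18}
  +\left(\frac{11}{4}-\frac{n_l}{6}\right)L(r)\right)\right]\,,
\end{eqnarray}
with $g=C_F\alpha_s$ and $L(r)=\ln(\mu^2r^2)+2\gamma_E$. Terms beyond this
approximation contribute to $\ell_n^{(4)}$ at most powers of $\ln n$. The
terms which grow like a power of $n$ can thus be obtained from
Eq.~(\ref{eq:rho}).

For the energy $-k^2/M_b$ and $\lambda=M_bg/(2k)$ the Coulomb Green function
reads
\begin{eqnarray}
  G(0,r) &=& \frac{M_bk}{2\pi}\int_0^\infty{\rm d}t\,e^{-kr(1+2t)}
  \left(\frac{1+t}{t}\right)^{\lambda}\,.
\end{eqnarray}
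A perturbation $\delta V=-(g/r)(\mu r)^{2u}$ changes $G(0,0)$ by
$-\int{\rm d}^3r\,G^2\,\delta V$. We integrate over $r$, substitute
$z=t/(1+t)$ in both Green functions and expand in $z_1z_2$. This gives
\begin{eqnarray}
  \delta G &=& \frac{gM_b^2}{4\pi}\left(\frac{\mu}{2k}\right)^{2u}
  \sum_{p\ge1}J_p(u)\,\lambda^{p-1}\,,
  \nonumber\\
  \sum_{p\ge1}J_p(u)\,\lambda^{p-1} &=&
  \sum_{N\ge1}\frac{\Gamma(N+1+2u)}{\Gamma(N)}\,B(N-\lambda,1+2u)^2\,.
\end{eqnarray}
The first coefficient is $J_1=\Gamma(2u)$. To first order in $u$ the summand
equals
\begin{eqnarray}
  \frac{N}{(N-\lambda)^2}\left[1-2u\left(\gamma_E+\sum_{i\le N}\frac{1}{i}
  -2\sum_{j\ge1}\sum_{i>N}\frac{\lambda^j}{i^{j+1}}\right)\right]\,.
\end{eqnarray}
Hence $J_p(0)=p\,\zeta_p$ for $p\ge2$, and the standard Euler sums of weight
three and four yield
\begin{eqnarray}
  J_2 &=& 2\zeta_2(1-2\gamma_Eu)-4\zeta_3u+{\cal O}(u^2)\,,
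  \nonumber\\
  J_3 &=& 3\zeta_3(1-2\gamma_Eu)-\frac{\zeta_4}{2}u+{\cal O}(u^2)\,.
\end{eqnarray}
The inverse Laplace transform replaces $k^{-2\nu}$ by
$(T/M_b)^{\nu}/(T\,\Gamma(\nu))$, so that
\begin{eqnarray}
  \delta\rho &=& 4\sqrt{\pi}\left(\frac{n\mu^2}{4M_b^2}\right)^{u}
  \sum_{p\ge1}\left(\frac{x}{2\sqrt{\pi}}\right)^p
  \frac{J_p(u)}{\Gamma(\frac{p-1}{2}+u)}\,.
  \label{eq:drho}
\end{eqnarray}

For $u\to0$ this is $x\,{\rm d}\rho/{\rm d}x$, and we recover the leading
order result~\cite{Vol}
\begin{eqnarray}
  \rho(x) &=& 1+\sum_{p\ge1}\rho_p\frac{x^p}{p!}\,,\qquad
  \rho_1 \;=\; 1\,,\qquad
  \rho_p \;=\; p(p-1)\,\pi^{-p/2}\,\Gamma\!\left(\frac{p}{2}\right)\zeta_p
  \quad(p\ge2)\,.
  \label{eq:rhoLO}
\end{eqnarray}
The coefficients $\rho_2=\pi/3$, $\rho_3=3\zeta_3/\pi$ and
$\rho_4=2\pi^2/15$ are all close to one. Those of
$\ln\rho=\sum_p\kappa_px^p/p!$ are much smaller,
\begin{eqnarray}
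  \kappa_2 &=& \rho_2-1 \;=\; 0.04720\,,
  \nonumber\\
  \kappa_3 &=& \rho_3-3\rho_2+2 \;=\; 0.006287\,,
  \nonumber\\
  \kappa_4 &=& \rho_4-4\rho_3-3\rho_2^2+12\rho_2-6 \;=\; 0.000931\,,
\end{eqnarray}
a fact known from the cumulant expansion of the Coulomb density
matrix~\cite{Pol}. The higher cumulants do not change the picture. Summing
Eq.~(\ref{eq:rhoLO}) for $x=2$ and $3$, which for $n=10$ correspond to
$\alpha_s=0.27$ and $0.40$, gives $\rho=8.19406$ and $25.6329$. A truncation
of $\rho$ after the third order would miss 19\% and 46\%. The same truncation
of $\ln\rho$ misses only $6.3\cdot10^{-4}$ and $3.20\cdot10^{-3}$, and 98\%
of these remainders is given by $\kappa_4x^4/24$.

The insertion of $L(r)$ is obtained by applying $\partial_u+2\gamma_E$ to
Eq.~(\ref{eq:drho}) at $u=0$. It changes $\rho_p$ by
$p\rho_p(L_1+\delta_p)$, where
\begin{eqnarray}
  L_1 \;=\; \ln\frac{n\mu^2}{4M_b^2}+\gamma_E\,,\quad
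  \delta_1 \;=\; 0\,,\quad
  \delta_2 \;=\; 2\ln2-\frac{2\zeta_3}{\zeta_2}\,,\quad
  \delta_3 \;=\; -\frac{\zeta_4}{6\zeta_3}\,.
\end{eqnarray}
As a check, the case $p=2$ predicts the term $-n_l\,n\,(7.527+9.621\ln n)$ in
$C_n^{(3)}/C_n^{(0)}$, in agreement with the four-loop threshold expansion in
Eq.~(19) of~\cite{Kiyo}. The third cumulant changes by
$3\kappa_3L_1+3\rho_3\delta_3-6\rho_2\delta_2=3\kappa_3(L_1-2.337)$. With
$X=C_F\pi^{3/2}$ and $n_l=4$ the growing five-loop terms are therefore
\begin{eqnarray}
  \ell_n^{(4)}\Big|_{\rm Coul} &=& \frac{\kappa_4X^4}{48}\,n
  +\frac{\kappa_3X^3}{4}\sqrt{n}
  \left[\frac{53}{36}+\frac{25}{12}\left(\ln n-3.146\right)\right]
  \nonumber\\
  &=& 0.0589\,n+\sqrt{n}\,(1.340\ln n-3.269)\,.
  \label{eq:coul}
\end{eqnarray}
They contribute $-1.00$ to $\Delta[\ell_n^{(4)}]$, or $-10$ to $c_4$. This
would shift $\alpha_s(M_Z)$ by about $0.0001$, so a resummation is not
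needed. Eq.~(\ref{eq:coul}) is not the complete five-loop coefficient, and we
do not add it to the prediction. The truncation error will be estimated
separately.

Three small corrections have to be added to Eq.~(\ref{eq:Dpert}). The first
one is due to the charm quark mass. It changes $\mb/M_b$, which is irrelevant
for $D$, and it changes the potential by~\cite{Hoang}
\begin{eqnarray}
  \delta V &=& -\frac{4\pi}{9}\,a^2\,\frac{h(m_cr)}{r}\,,
  \nonumber\\
  h(z) &=& \ln z+\gamma_E+\frac{5}{6}+\int_1^\infty{\rm d}t\,e^{-2zt}
  \left(1+\frac{1}{2t^2}\right)\frac{\sqrt{t^2-1}}{t^2}\,.
\end{eqnarray}
Transforming the square of the free Green function one finds
$\delta\ln\rho=-2M_b\int{\rm d}r\,r\,e^{-M_br^2/T}\delta V$. Since the two
mass definitions can be identified at this order, we get
\begin{eqnarray}
  \delta\ell_n &=& \frac{2\pi^{3/2}}{9}\,\frac{H(w)}{\sqrt{n}}\,\bar{a}^2\,,
  \qquad
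  H(w) \;=\; \frac{2}{\sqrt{\pi}}\int_0^\infty{\rm d}v\,e^{-v^2}h(wv)\,,
\end{eqnarray}
with $w=\sqrt{n}\,m_c/\mb$. The integral term of $h$ contributes to $H$ a
function with Mellin transform
$3\sqrt{\pi}\,(s+2)\,\Gamma(s/2)^2/[32\cos(\pi s/2)\,\Gamma((s+5)/2)]$. Its
pole at $s=0$ cancels the other terms, and the poles at negative $s$ give
\begin{eqnarray}
  H(w) &=& \frac{3\sqrt{\pi}}{4}\,w-\frac{3}{4}\,w^2+\frac{\sqrt{\pi}}{3}\,w^3
  -\frac{3}{16}\,w^4\,(1.4045-\ln w)
  \nonumber\\&&\mbox{}
  -\left(\frac{w^6}{48}+\frac{3w^8}{1024}\right)(0.9879-\ln w)+\ldots\,.
\end{eqnarray}
For $n=4,7,10$ we have $H=0.6150,\,0.7585,\,0.861$, and thus
$\delta D=0.012\,\bar{a}^2$. The accuracy of the nonrelativistic
approximation can be judged from the effect of one additional massless quark
on $\ell_7^{(2)}-\ell_4^{(2)}$. The potential gives $0.039$, whereas the
tables in~\cite{KS} give $0.065$. In view of this, and of higher orders, we
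assign an error of 100\%.

The second correction comes from the gluon condensate, which multiplies the
moments by~\cite{RRY}
\begin{eqnarray}
  1-\frac{n(n+1)(n+2)(n+3)}{2n+5}\,\frac{4\pi^2}{9}\,
  \frac{\langle\frac{\alpha_s}{\pi}G^2\rangle}{(4M_b^2)^2}\,.
\end{eqnarray}
Operators of higher dimension are neglected. The third one is photon
exchange, which replaces $\bar{a}$ by $\bar{a}+\alpha/(12\pi)$ in the leading
term. For $\bar{a}=0.0732$ the three corrections are
\begin{eqnarray}
  \delta D &=& \left[\,0.64(64)_{m_c}+0.38(77)_{G^2}+0.21_{\rm QED}\right]
  \cdot10^{-4}\,.
  \label{eq:corr}
\end{eqnarray}

\section{\label{sec:exp}The experimental moments and the continuum}

We split the integral in Eq.~(\ref{eq:mom}) into the narrow resonances, the
measured region between $2M_B$ and 11.2~GeV, and the continuum. A narrow
resonance contributes
\begin{eqnarray}
  {\cal M}_n^{\rm res} &=& \frac{9\pi\,\Gamma_{ee}}{\alpha^2M_R^{2n+1}}
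  \left(\frac{\alpha}{\alpha(M_R)}\right)^2\,.
\end{eqnarray}
For $\Upsilon(1S)$, $\Upsilon(2S)$ and $\Upsilon(3S)$ we use the values
listed in~\cite{EMS},
\begin{eqnarray}
  M_R &=& 9.46030,\quad 10.02326,\quad 10.3552~\mbox{GeV}\,,
  \nonumber\\
  \Gamma_{ee} &=& 1.340(18),\quad 0.612(11),\quad 0.443(8)~\mbox{keV}\,,
  \nonumber\\
  (\alpha/\alpha(M_R))^2 &=& 0.931308,\quad 0.930113,\quad 0.929450\,.
\end{eqnarray}
The widths are dominated by one experiment~\cite{CLEO}, and we take their
errors as fully correlated. For the measured region, which includes the
$\Upsilon(4S)$, we adopt the integrals over the radiatively corrected BaBar
data~\cite{BaBar} from Tab.~5 of~\cite{EMS}, with a common error of 2.7\%.

A change of the cross section affects the sum rule according to
\begin{eqnarray}
  \delta D &=& \int\frac{{\rm d}s}{s}\,W(s)\,\delta R_b(s)\,,
  \nonumber\\
  W(s) &=& \Delta\!\left[\frac{1}{2n{\cal M}_ns^n}\right]
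  \;=\; \xi^4\left(-0.0776+0.3251\,\xi^3-0.1636\,\xi^6\right)\,,
\end{eqnarray}
where $\xi=100~\mbox{GeV}^2/s$ and the moments of Tab.~\ref{tab:exp} have
been inserted. The weight is positive from below the $\Upsilon(1S)$ up to
12.4~GeV and negative above. Let $R_1$ and $R_2$ be the averages of $R_b$,
taken with this weight, between 11.2 and 12.4~GeV and above 12.4~GeV. Then
\begin{eqnarray}
  \delta D &=& \left(13.8\,\delta R_1-14.1\,\delta R_2\right)\cdot10^{-4}\,.
  \label{eq:cont}
\end{eqnarray}
The two coefficients nearly cancel, which is the reason for the choice of
weights in Eq.~(\ref{eq:Delta}). The level of the continuum drops out, and to
first order its shape enters only through $R_1-R_2$.

A rough knowledge of the continuum is therefore sufficient. The moments
of~\cite{Che09} correspond to a measured average $R_b\approx0.30$ between
10.62 and 11.24~GeV and to a pQCD value of about $0.38$ just above this
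region. At high energies pQCD approaches $0.35$. We adopt
\begin{eqnarray}
  R_1 &=& 0.35(3)\,,\qquad R_2 \;=\; 0.37(2)\,,
\end{eqnarray}
with independent errors. Even $R_1=0.30$ would lower $\alpha_s(M_Z)$ by only
$0.0003$.

\begin{table}[t]
\begin{center}
\begin{tabular}{l|rrr|r|r}
 & $n=4$ & $n=7$ & $n=10$ & $S\cdot10^4$ & $\delta D\cdot10^4$ \\
\hline
$\Upsilon(1S)$ & $1.09173$ & $1.52295$ & $2.12450$ & $62.8$ & $0.84$ \\
$\Upsilon(2S)$ & $0.29598$ & $0.29189$ & $0.28785$ & $24.8$ & $0.45$ \\
$\Upsilon(3S)$ & $0.15969$ & $0.12951$ & $0.10504$ & $12.5$ & $0.23$ \\
$2M_B$ to 11.2~GeV & $0.237$ & $0.149$ & $0.095$ & $14.5$ & $0.39$ \\
11.2 to 12.4~GeV & $0.19685$ & $0.07770$ & $0.03154$ & $4.8$ & $0.41$ \\
above 12.4~GeV & $0.16549$ & $0.02601$ & $0.00501$ & $-5.2$ & $0.28$ \\
\hline
total & $2.14674$ & $2.19707$ & $2.64894$ & & $1.64$ \\
\hline
$\ln(\tilde{m}_n/5~\mbox{GeV})$ & $-0.192083$ & $-0.166365$ & $-0.151006$ & & \\
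\end{tabular}
\caption{\label{tab:exp}Contributions to ${\cal M}_n\times10^{2n+1}$ in units
of $\mbox{GeV}^{-2n}$. $S$ is the derivative of $D$ with respect to the
logarithm of the normalization of each contribution, and $\delta D$ is the
resulting error. The three resonance errors are added linearly before
the sum in quadrature.}
\end{center}
\end{table}

All contributions are shown in Tab.~\ref{tab:exp}. They lead to
\begin{eqnarray}
  D^{\rm exp} &=& (98.82\pm1.64)\cdot10^{-4}\,.
  \label{eq:Dexp}
\end{eqnarray}
The error is dominated by the electronic widths, and the unmeasured region
plays a minor role.

\section{\label{sec:as}The strong coupling}

Subtracting Eq.~(\ref{eq:corr}) from Eq.~(\ref{eq:Dexp}) and dividing by the
leading coefficient we arrive at
\begin{eqnarray}
  a+c_2^\prime\,a^2+c_3^\prime\,a^3 &=& 0.09490\,.
  \label{eq:solve}
\end{eqnarray}
For $\mu_\alpha=\mu_m=\mb$ the solution is $\bar{a}=0.07322$. Keeping one,
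two and three terms on the left-hand side and using Eq.~(\ref{eq:run}) gives
\begin{eqnarray}
  \alpha_s(M_Z) &=& 0.134\,,\quad 0.1206\,,\quad 0.1194\,,
\end{eqnarray}
so the result stabilizes quickly. A shift of $\alpha_s(M_Z)$ by $0.001$
corresponds to $\delta D=2.08\cdot10^{-4}$, and we use this ratio to
propagate the errors.

To estimate the missing orders we follow~\cite{BMc} and vary $\mu_\alpha$ and
$\mu_m$ independently, with the constraint $1/2\le\mu_\alpha/\mu_m\le2$. Both
scales are taken between $\mb/2$ and $3\mb/2$. This window spans a factor of
three, like those of~\cite{KS} for the bottom quark and of~\cite{BMc} for the
charm quark. It contains the point $\mu_\alpha\approx0.7\,\mb$ where the
series is stationary for $\mu_m=\mb$. The results at the six corners of the
region are listed in Tab.~\ref{tab:mu}. They range from $0.1187$ to $0.1210$.
We adopt the midpoint as the central value and half the spread as the error.

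\begin{table}[t]
\begin{center}
\begin{tabular}{cc|crr|cc}
$\mu_\alpha/\mb$ & $\mu_m/\mb$ & $m_b(\mu_m)$ (GeV) & $c_2^\prime$ &
$c_3^\prime$ & $a(\mu_\alpha)$ & $\alpha_s(M_Z)$ \\
\hline
$1$ & $1$ & $4.180$ & $3.596$ & $6.13$ & $0.07322$ & $0.1194$ \\
\hline
$1/2$ & $1/2$ & $4.897$ & $0.332$ & $-4.28$ & $0.09560$ & $0.1203$ \\
$1/2$ & $1$ & $4.180$ & $0.939$ & $-9.27$ & $0.09432$ & $0.1197$ \\
$3/4$ & $3/2$ & $3.894$ & $2.765$ & $-3.85$ & $0.07940$ & $0.1187$ \\
$3/2$ & $3/2$ & $3.889$ & $5.427$ & $21.30$ & $0.06557$ & $0.1199$ \\
$3/2$ & $3/4$ & $4.440$ & $4.919$ & $21.73$ & $0.06663$ & $0.1210$ \\
$1$ & $1/2$ & $4.904$ & $2.984$ & $7.87$ & $0.07487$ & $0.1207$ \\
\hline
$2$ & $1$ & $4.180$ & $6.253$ & $35.66$ & $0.06217$ & $0.1215$ \\
$1$ & $2$ & $3.726$ & $4.038$ & $3.86$ & $0.07232$ & $0.1187$ \\
\end{tabular}
\caption{\label{tab:mu}Solutions of Eq.~(\ref{eq:solve}) with the
coefficients of Eq.~(\ref{eq:scales}). The mass $m_b(\mu_m)$ is evolved with
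the coupling of the same row. The last two rows lie outside our default
window.}
\end{center}
\end{table}

\begin{table}[t]
\begin{center}
\begin{tabular}{l|l|r}
 & source & $\delta\alpha_s(M_Z)\cdot10^4$ \\
\hline
exp & electronic widths & $7.3$ \\
 & BaBar data & $1.9$ \\
 & continuum & $2.4$ \\
\hline
$\mu$ & scale variation & $11.3$ \\
\hline
other & four-loop coefficients & $3.8$ \\
 & gluon condensate & $3.7$ \\
 & charm quark mass effects & $3.1$ \\
 & bottom quark mass & $0.9$ \\
\hline
 & total & $15.1$ \\
\end{tabular}
\caption{\label{tab:err}Composition of the uncertainty. The entries are added
in quadrature.}
\end{center}
\end{table}

Together with the other errors in Tab.~\ref{tab:err} our final result is
\begin{eqnarray}
  \alpha_s^{(5)}(M_Z) &=& 0.1198\,(8)_{\rm exp}\,(11)_{\mu}\,(6)_{\rm other}
  \;=\; 0.1198\pm0.0015\,.
  \label{eq:final}
\end{eqnarray}
It is compatible with the world average $0.1180(9)$~\cite{PDG}. An increase
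of all three electronic widths by 1\% raises it by $0.0005$.

The truncation error is an estimate and not a bound, so we examine it in two
further ways. First, a five-loop coefficient $c_4$ changes $\alpha_s(M_Z)$ by
$-1.4\cdot10^{-5}c_4$. Our scale error thus corresponds to
$\delta c_4\approx\pm80$, to be compared with $c_2=3.6$, $c_3=6.1$ and the
Coulomb contribution of $-10$. The effective charge estimate~\cite{KaSt}
\begin{eqnarray}
  c_4 &\approx& c_2\left(3c_3+b_2-2c_2^2-\frac{b_1c_2}{2}\right)
  \;\approx\; -30\,,
\end{eqnarray}
where $b_2=\beta_2/\beta_0=1.475$, moves the value for $\mu_\alpha=\mu_m=\mb$
to $0.1198$, in agreement with Eq.~(\ref{eq:final}).

Second, we change the prescription. With $\mu_\alpha=\mu_m$ the total error
would drop to $0.0011$; the corresponding number for charm is
$0.0013$~\cite{BMc}. If instead the window is extended to $2\mb$, the last
two rows of Tab.~\ref{tab:mu} give $0.1201$ with a total error of $0.0018$.
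At still higher scales, which are customary for the low moments, the series
for $D$ converges poorly and the spread keeps growing. The gain over the
charm result is thus moderate, and its size depends on the window. The gain
over the earlier bottom result is large for all three prescriptions.

As an alternative one can use only two moments, at the price of a stronger
dependence on the continuum. With the same input and
$\mu_\alpha=\mu_m=\mb$, the differences $\ell_7-\ell_{10}$ and
$\ell_4-\ell_7$ give $0.1192(5)$ and $0.1186(18)$, respectively, where only
the continuum error is shown. Both agree with the value $0.1194$ from $D$. If
the central values of the much less precise four-loop reconstruction
of~\cite{GMP}, as listed in~\cite{EMS}, are used for $n=7$ and $10$, the
result decreases by $0.0005$.

Eq.~(\ref{eq:final}) and the charm result of~\cite{BMc} rest on different
data and differ by 1.3 standard deviations. For uncorrelated errors their
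average is
\begin{eqnarray}
  \alpha_s^{(5)}(M_Z) &=& 0.1187\pm0.0012\,.
\end{eqnarray}
If the scale and condensate errors are taken as fully correlated, the average
becomes $0.1193(15)$ and is no more precise than Eq.~(\ref{eq:final}).

\section{\label{sec:con}Conclusions}

We have constructed a sum rule for $R_b(s)$ which depends on the bottom quark
mass only through the argument of the coupling and is nearly independent of
the normalization of the continuum. It involves moments up to $n=10$, but its
Coulomb enhanced terms beyond four loops are small. The comparison with the
electronic widths of the $\Upsilon$ resonances and the BaBar scan gives
$\alpha_s(M_Z)=0.1198(15)$.

This is about eight times more precise than the continuum analysis
of~\cite{KS} and three times more precise than the bottom sum rules
of~\cite{BMb}. To our knowledge it is the most precise value obtained at four
loops from the cross section for heavy quark production. It does not reach
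the accuracy of lattice determinations, but it is independent of them. The
leading uncertainties are the five-loop coefficient and the normalization of
the electronic widths.

\end{document}
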